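\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\bS}{\mathbb S}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Dissipativity of compressible Navier--Stokes equations]
{Dissipativity, attractors and periodic solutions for compressible Navier--Stokes equations with $\gamma>3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

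\begin{document}

\begin{abstract}
We consider the isentropic compressible Navier--Stokes equations in a bounded 3D domain with no-slip boundary conditions and an arbitrary bounded external force. We prove that finite energy weak solutions have a bounded absorbing set for every adiabatic exponent $\gamma>3/2$, that is, in the whole range of the Lions--Feireisl existence theory. This was known for $\gamma>5/3$, and for the monatomic gas $\gamma=5/3$ only when the mass is small. As consequences, we obtain a global attractor and time-periodic solutions for all $\gamma>3/2$, with no smallness assumptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the long-time behaviour of the compressible Navier--Stokes system
\begin{equation}\label{ns}
\begin{cases}
\Dt\rho+\divv(\rho u)=0,\\
\Dt(\rho u)+\divv(\rho u\otimes u)+\nabla p=\divv\bS+\rho f,\qquad u\big|_{\partial\Om}=0
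\end{cases}
\end{equation}
in a smooth bounded domain $\Om\subset\R^3$. The unknowns are the density $\rho\ge0$ and the velocity $u$, the force $f=f(t,x)$ is given, and
$$
p=a\rho^\gamma,\qquad \bS=\mu\nabla u+(\lambda+\mu)(\divv u)\,\mathbb I .
$$
The total mass $M=\int_\Om\rho\,dx$ is conserved, and the energy
$$
E(t):=\int_\Om\Big(\frac12\rho|u|^2+\frac{p}{\gamma-1}\Big)dx
$$
is supplied by the force and dissipated by viscosity.

Global weak solutions of \eqref{ns} with large data were constructed by Lions \cite{Lions} for $\gamma\ge9/5$ and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>3/2$, see also \cite{F01,NS}. The latter range contains the largest physically relevant exponent, $\gamma=5/3$, which describes a monatomic gas. On the torus, the threshold has recently been lowered to $4/3$ in \cite{HPZ}.

The first question about the dynamics of these solutions is whether a bounded force can pump an unbounded amount of energy into the gas. For time-independent potential forces there is a Lyapunov function, and even exponential stabilization has been studied, see \cite{KPX,SX}. For general forces, Feireisl and Petzeltov\'a \cite{FP} proved the existence of a bounded absorbing set when $\gamma>5/3$. The theory of global attractors for \eqref{ns} rests on this theorem and inherits its restriction, see \cite{F00,FP2,F02}. The existence results for large time-periodic forces which we know of need $\gamma>5/3$ as well, see \cite{FMPS,F02}. The borderline case $\gamma=5/3$ was treated in \cite{WW} for a mass which is small in terms of the force. As far as we know, the question has remained open for the monatomic gas of arbitrary mass and for all $\gamma\in(3/2,5/3)$.

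The number $5/3$ arises as follows. The power of the force is at most $CE^{1/2}$, whereas interpolation gives
\begin{equation}\label{old}
\int_\Om\rho|u|^2dx\le C\|\rho\|_{L^{3/2}}\|\nabla u\|^2_{L^2}\le CE^{\frac1{3(\gamma-1)}}\|\nabla u\|^2_{L^2}.
\end{equation}
So the dissipation beats the force if $\frac1{3(\gamma-1)}<\frac12$. No estimate at a fixed time can do better. Indeed, if $\gamma\le5/3$, a drop of unit mass and diameter $E^{-1/2}$ moving with speed $E^{1/2}$ has energy of order $E$ and dissipates only $E^{1/2}$. One has to show that such drops do not survive.

The aim of this paper is to do so. We prove that, for every $\gamma>3/2$, all finite energy weak solutions satisfy
\begin{equation}\label{main0}
E(t)\le C\big(E(0)^\nu-\alpha t\big)_+^{1/\nu}+C\big(1+\|f\|_{L^\infty}^{q}\big),
\end{equation}
where $\alpha>0$ and
\begin{equation}\label{exps}
\nu:=\frac3{3\gamma+2}<\frac12,\qquad q:=\frac{2}{1-2\nu}.
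\end{equation}
We then deduce the existence of a global attractor and of time-periodic solutions in the same range of $\gamma$.

Our strategy has parallels in the work of Kalantarov and Zelik \cite{KZ} on the slightly compressible Brinkman--Forchheimer equations. They supplement the energy identity by a multiplier which recovers the pressure, and close the estimate with a small parameter adapted to the size of the solution. When the natural higher order multiplier is spoiled by the Dirichlet condition, they apply it only in the interior and treat the boundary layer by separate estimates. Thus localization serves there to obtain dissipativity, not regularity. We use it for the same purpose, and our small parameter is the width $h$ of the layer, which is a negative power of the energy.

In the interior, our multiplier is $\frac{x}{|x|}*\rho$. It expresses the fact that pressure pushes the particles of a drop apart. This is the interaction Morawetz multiplier introduced for the Schr\"odinger equation in \cite{CKSTT}. In the layer, we use a multiplier built from the distance to the boundary. It controls the pressure and the normal part of the kinetic energy, and these are exactly the quantities which the cut-off produces. Together, the two estimates allow us to replace the exponent $\frac1{3(\gamma-1)}$ in \eqref{old} by $\nu$, on average in time.

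Several related ideas should be mentioned. Potential estimates centred at a fixed point, combined with distance function multipliers, are basic in the theory of \emph{steady} flows, see \cite{FSW,PW}. For inviscid gases, the positivity of the inertial terms gives the dispersive estimates of Serre \cite{Serre}. Test fields which detect high densities at an acceptable viscous cost underlie the existence theorem of \cite{HPZ}. Finally, estimating the pressure by inverting the divergence on a function of $\rho$ goes back to \cite{Lions} and is the main tool of \cite{FP}.

We assume throughout that
\begin{equation}\label{ass}
\gamma>\tfrac32,\quad a>0,\quad \mu>0,\quad \lambda+\mu\ge0,\quad M>0,\quad \|f\|_{L^\infty}\le F .
\end{equation}
Unless stated otherwise, the positive constants $C$, $c$, $\alpha$ depend only on $\Om$, $a$, $\gamma$, $\mu$, $\lambda$ and $M$. In particular, they do not depend on $F$ or on the solution.

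The paper is arranged as follows. In \S\ref{s2} we derive the boundary and interior estimates and deduce a bound for a Riesz potential of the density. In \S\ref{s3} this bound is used to prove \eqref{main0}. These two sections are self-contained. In \S\ref{s4} we combine \eqref{main0} with the compactness theory of \cite{F01,FNP} to construct the attractor and periodic solutions. Extensions and open questions are discussed in \S\ref{s5}, and Appendix \ref{sA} deals with an auxiliary periodic problem.

\section{Weak solutions and localized estimates}\label{s2}

In this section, we show that the density cannot stay concentrated for long, either near the wall or inside the domain. We first recall the notion of solution from \cite{FNP,NS}. The functions $\rho$ and $u$ are always extended by zero outside $\Om$.

\begin{definition}\label{def}
A pair $(\rho,u)$ is a (finite energy weak) solution of \eqref{ns} on an open interval $J$ if $\rho\ge0$, $u\in L^2_{loc}(J;H^1_0(\Om))$, $E\in L^\infty_{loc}(J)$ and:

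1. the continuity equation holds in $\mathcal D'(J\times\R^3)$, and so does
\begin{equation}\label{ren}
\Dt b(\rho)+\divv(b(\rho)u)=(b(\rho)-\rho b'(\rho))\divv u
\end{equation}
for every $b\in C^1([0,\infty))$ which is constant near infinity;

2. the momentum equation holds in $\mathcal D'(J\times\Om)$;

3. $\frac d{dt}E+\int_\Om\bS:\nabla u\,dx\le\int_\Om\rho f\cdot u\,dx$ in $\mathcal D'(J)$.
\end{definition}

Under assumptions \eqref{ass}, solutions on $(0,\infty)$ exist for all initial data of finite energy, see \cite{FNP,NS}. The function $E$ has locally bounded variation, and we use its right-continuous representative. Since $\|\rho u\|_{L^1}\le\sqrt{2ME}$, for $s_1<s_2$ we have
\begin{equation}\label{en}
E(s_2)+\mu\int_{s_1}^{s_2}\|\nabla u\|^2_{L^2}\,ds\le E(s_1)+F\int_{s_1}^{s_2}\sqrt{2ME}\,ds .
\end{equation}
Hence $\sqrt{E(s_2)}\le\sqrt{E(s_1)}+F\sqrt{M/2}\,(s_2-s_1)$, and therefore
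\begin{equation}\label{grow}
E(s_2)\le2E(s_1)+MF^2\quad\text{if } 0\le s_2-s_1\le1 .
\end{equation}

We now fix a solution and an interval $I=(t_0,t_0+1)$ on which $E$ is bounded. We put
$$
\cE:=1+F^2+\sup_IE,\qquad \cD:=\int_I\|\nabla u\|_{L^2}^2\,dt .
$$
By \eqref{en}, $\cD\le C\cE$. We write $d(x):=\dist(x,\partial\Om)$, and $\iint$ stands for the integral over $I\times\Om$.

A bounded vector field $z$ on $I\times\Om$ will be called a \emph{multiplier} if it is Lipschitz in $x$ uniformly in $t$, vanishes on $\partial\Om$, and satisfies $|\Dt z(t,x)|\le g(t)$ for some $g\in L^2(I)$. For such a field, set
$$
N(z):=\iint\Big(\rho u\cdot\big(\Dt z+(u\cdot\nabla)z\big)+p\divv z\Big).
$$

\begin{lemma}\label{Lmult}
Every multiplier satisfies
\begin{equation}\label{mult}
|N(z)|\le C\cE^{1/2}\big(\|z\|_{L^\infty(I\times\Om)}+\|\nabla z\|_{L^2(I\times\Om)}\big).
\end{equation}
\end{lemma}

\begin{proof}
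For $z\in C_0^\infty(I\times\Om)$, the momentum equation reads
$$
N(z)=\iint(\bS:\nabla z-\rho f\cdot z).
$$
Let $z$ be a multiplier vanishing near the ends of $I$. We cut it off near $\partial\Om$ and mollify it. Since $|z|\le C_z\,d$, the gradients of the approximations stay bounded and converge a.e. Their time derivatives converge in $L^2(I;L^s)$ for all $s<\infty$. The functions $\rho|u|^2$, $p$ and $\bS$ are integrable and $\rho u\in L^\infty(I;L^{2\gamma/(\gamma+1)})$, so the identity extends to $z$.

For a general multiplier, we apply the identity to $\psi(t)z$, where $\psi\in C_0^\infty(I)$, $0\le\psi\le1$ and $\|\psi'\|_{L^1}=2$, and let $\psi\to1$. It remains to use $\|\rho u\|_{L^1}+FM+\|\bS\|_{L^2(I\times\Om)}\le C\cE^{1/2}$.
\end{proof}

Let $\Om_h:=\{x\in\Om:\ d(x)<h\}$. We fix $h_0\in(0,1]$ and a vector field $\bn\in C^1(\overline\Om)$ such that $\bn=\nabla d$ in $\Om_{h_0}$. For $0<h\le h_0$, we use the cut-off function
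$$
\chi_h:=\min\{d/h,1\},\qquad \nabla\chi_h=h^{-1}1_{\Om_h}\bn,\qquad \|\nabla\chi_h\|_{L^2}\le Ch^{-1/2}.
$$
We begin with the boundary layer.

\begin{proposition}\label{Pbd}
For all $0<h\le h_0$,
\begin{equation}\label{bd}
\int_I\int_{\Om_h}\big(p+\rho(u\cdot\bn)^2\big)\,dx\,dt\le C(1+h\cE).
\end{equation}
\end{proposition}

\begin{proof}
Take $z=\chi_h\bn$. Then $\nabla z=h^{-1}1_{\Om_h}\bn\otimes\bn+\chi_h\nabla\bn$, and the last term is bounded uniformly in $h$. Hence
$$
N(z)\ge\frac1h\int_I\int_{\Om_h}\big(p+\rho(u\cdot\bn)^2\big)\,dx\,dt-C\cE .
$$
By \eqref{mult}, $N(z)\le C\cE^{1/2}h^{-1/2}\le C(\cE+h^{-1})$, and \eqref{bd} follows.
\end{proof}

We turn to the interior and introduce the interaction functional
$$
W_h(t):=\int_{\Om\setminus\Om_h}\int_{\Om\setminus\Om_h}\frac{p(t,x)\rho(t,y)}{|x-y|}\,dx\,dy .
$$

\begin{proposition}\label{Pint}
If $h_0\cE^{-1}\le h\le h_0$, then
\begin{equation}\label{int}
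\int_IW_h(t)\,dt\le C\cE h^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\chi=\chi_h$. For these values of $h$, estimate \eqref{bd} gives
\begin{equation}\label{layer}
\iint p|\nabla\chi|\le C\cE,\qquad \iint\rho(u\cdot\nabla\chi)^2\le C\cE h^{-1}.
\end{equation}
For $\eb>0$, let $K(x):=x(|x|^2+\eb^2)^{-1/2}$. This is the gradient of an even convex function, so the matrix $\nabla K$ is even, symmetric and non-negative. Moreover,
$$
|K|\le1,\qquad|\nabla K(x)|\le C|x|^{-1},\qquad \divv K(x)\ge2(|x|^2+\eb^2)^{-1/2}.
$$
Put $\sigma:=\chi\rho$, $w:=K*\sigma$ and $z:=\chi w$. The continuity equation gives
$$
\Dt\sigma+\divv(\sigma u)=g,\qquad g:=\rho\,u\cdot\nabla\chi .
$$
Consequently, $z$ is a multiplier and
$$
\big(\Dt w+(u\cdot\nabla)w\big)(x)=\int\nabla K(x-y)\big(u(x)-u(y)\big)\sigma(y)\,dy+(K*g)(x).
$$
We insert this into $N(z)$ and symmetrize in $x$ and $y$. With the notation $[u]:=u(x)-u(y)$, we obtain
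\begin{multline}\label{mor}
N(z)=\frac12\int_I\int_\Om\int_\Om\sigma(x)\sigma(y)\,[u]\cdot\nabla K(x-y)[u]\,dx\,dy\,dt\\
+\iint\chi p\,(\divv K)*\sigma+\iint\Big(\sigma u\cdot(K*g)+g\,u\cdot w+p\,\nabla\chi\cdot w\Big).
\end{multline}
The first term is non-negative. Since $|w|\le M$ and $|K*g|\le\|g\|_{L^1}$, the Cauchy--Schwarz inequality and \eqref{layer} bound the modulus of the last term by
$$
2M\Big(\iint\rho|u|^2\Big)^{1/2}\Big(\iint\rho(u\cdot\nabla\chi)^2\Big)^{1/2}+M\iint p|\nabla\chi|\le C\cE h^{-1/2}.
$$
Next, $|x|^{-1}\in L^2_{loc}(\R^3)$, so $\|\nabla w\|_{L^2(\Om)}\le C$ uniformly in $\eb$. Thus $\|\nabla z\|_{L^2}\le Ch^{-1/2}$, and \eqref{mult} gives $N(z)\le C\cE^{1/2}h^{-1/2}$. Therefore the second term in \eqref{mor} is at most $C\cE h^{-1/2}$. Since $\chi=1$ outside $\Om_h$, we get \eqref{int} by letting $\eb\to0$.
\end{proof}

The two estimates are now combined. Let
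$$
\beta:=\frac{2\gamma-3}{2(\gamma+1)}\in(0,1),\qquad A(t):=\sup_{y\in\R^3}\int_\Om\frac{\rho(t,x)}{|x-y|^{1+\beta}}\,dx .
$$

\begin{corollary}\label{Cpot}
With $\nu$ defined by \eqref{exps},
\begin{equation}\label{pot}
\int_IA(t)\,dt\le C\cE^\nu .
\end{equation}
\end{corollary}

\begin{proof}
Fix $t$ and $y$. Let $B_r$ be the part of $\Om\setminus\Om_h$ lying in the ball of radius $r$ centred at $y$, and let $m(r):=\int_{B_r}\rho\,dx$. By H\"older's inequality and the definition of $W_h$,
$$
m(r)^\gamma\le Cr^{3(\gamma-1)}\int_{B_r}p\,dx,\qquad m(r)\int_{B_r}p\,dx\le2rW_h .
$$
Since $\frac{3\gamma-2}{\gamma+1}=1+2\beta$, this gives $m(r)\le CW_h^{1/(\gamma+1)}r^{1+2\beta}$. Using also $m(r)\le M$, we find
$$
\int_{\Om\setminus\Om_h}\frac{\rho\,dx}{|x-y|^{1+\beta}}=(1+\beta)\int_0^\infty\frac{m(r)}{r^{2+\beta}}\,dr\le CW_h^{\frac1{\gamma+1}}+M .
$$
In the layer, H\"older's inequality is enough, because $(1+\beta)\frac{\gamma}{\gamma-1}<3$:
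$$
\int_{\Om_h}\frac{\rho\,dx}{|x-y|^{1+\beta}}\le C\Big(\int_{\Om_h}p\,dx\Big)^{1/\gamma}.
$$
We take the supremum over $y$ and integrate over $I$. For $h_0\cE^{-1}\le h\le h_0$, Jensen's inequality together with \eqref{bd} and \eqref{int} yields
$$
\int_IA\,dt\le C\Big(1+(\cE h^{-1/2})^{\frac1{\gamma+1}}+(h\cE)^{\frac1\gamma}\Big).
$$
For $h=h_0\cE^{-2/(3\gamma+2)}$, each term on the right is at most $C\cE^\nu$.
\end{proof}

\section{Dissipativity}\label{s3}

In this section, we bound the mean energy by the dissipation and derive the dissipative estimate. We keep the notation of \S\ref{s2}. All inertial terms will be controlled by the function
$$
U(t,x):=\int_\Om\frac{|\nabla u(t,y)|}{|x-y|^{2+\beta/3}}\,dy .
$$

\begin{lemma}\label{LU}
For a.e. $(t,x)\in I\times\Om$,
\begin{equation}\label{point}
|u(x)|+\int_\Om\frac{|\nabla u(y)|}{|x-y|^2}\,dy+\int_\Om\frac{|u(x)-u(y)|}{|x-y|^3}\,dy\le CU(x).
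\end{equation}
Moreover,
\begin{equation}\label{trace}
\iint\rho|u|U\le C\big(\cE^{1+\nu}\cD\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By density, it suffices to check \eqref{point} for $u\in C_0^\infty(\Om)$. The second term is clearly bounded by $CU$, and the first is bounded by a multiple of the second. Let $\ell$ be the diameter of $\Om$. In polar coordinates around $x$, the third term does not exceed
$$
\int_{S^2}\int_0^\ell\frac1r\int_0^r|\nabla u(x+se)|\,ds\,dr\,de=\int_\Om\frac{|\nabla u(y)|}{|x-y|^2}\log\frac{\ell}{|x-y|}\,dy\le CU(x).
$$
To prove \eqref{trace}, note that $2(2+\beta/3)=(1+\beta)+(3-\beta/3)$. So the Cauchy--Schwarz inequality gives
$$
U(x)^2\le C\int_\Om\frac{|\nabla u(y)|^2}{|x-y|^{1+\beta}}\,dy,\qquad\text{whence}\qquad\int_\Om\rho U^2dx\le CA\|\nabla u\|_{L^2}^2 .
$$
Therefore
$$
\iint\rho|u|U\le C\cE^{1/2}\int_IA^{1/2}\|\nabla u\|_{L^2}\,dt\le C\cE^{1/2}\Big(\int_IA\,dt\Big)^{1/2}\cD^{1/2},
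$$
and we conclude by \eqref{pot}.
\end{proof}

This lemma controls the kinetic energy. The internal energy needs one more multiplier, since a finely oscillating density may carry a large pressure without being concentrated.

\begin{proposition}\label{Pmean}
The following estimate holds:
\begin{equation}\label{mean}
\int_IE\,dt\le\frac1{16}\cE+C\cE^\nu\cD+C .
\end{equation}
\end{proposition}

\begin{proof}
Put $\mathcal R:=(\cE^{1+\nu}\cD)^{1/2}$. By Lemma \ref{LU},
\begin{equation}\label{kin}
\iint\rho|u|^2\le C\mathcal R .
\end{equation}
Let $\kappa\in(0,h_0]$ be a small number to be fixed later, and let $\chi:=\chi_\kappa$ and $k:=\kappa^{-6}$. Choose $b\in C^1$ such that $0\le b\le1$, $b=0$ on $[0,k]$, $b=1$ on $[2k,\infty)$ and $|sb'(s)|\le C$. Let $\omega_\eb$ be a standard mollifier and $G:=\omega_\eb*\frac{x}{4\pi|x|^3}$. This kernel is smooth, bounded together with its gradient, and satisfies, uniformly in $\eb$,
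$$
\divv G=\omega_\eb,\qquad |G(x)|\le C|x|^{-2},\qquad|\nabla G(x)|\le C|x|^{-3}.
$$
Set $w:=G*b(\rho)$ and $z:=\chi w$. The function $b(\rho)$ vanishes outside a set of measure at most $M/k$. Hence
$$
\|w\|_{L^\infty}\le Ck^{-1/3}=C\kappa^2,\qquad\|\nabla w\|_{L^2}\le\|b(\rho)\|_{L^2}\le C,
$$
where the second bound follows from Plancherel's theorem. By \eqref{ren}, $z$ is a multiplier and
\begin{multline*}
\big(\Dt w+(u\cdot\nabla)w\big)(x)=\int_\Om\nabla G(x-y)\big(u(x)-u(y)\big)b(\rho(y))\,dy\\
+\Big(G*\big((b(\rho)-\rho b'(\rho))\divv u\big)\Big)(x).
\end{multline*}
According to \eqref{point}, the right-hand side is bounded by $CU(x)$, with $C$ independent of $\kappa$ and $\eb$. Now
\begin{multline*}
\iint\chi p\;\omega_\eb*b(\rho)=N(z)-\iint\chi\rho u\cdot\big(\Dt w+(u\cdot\nabla)w\big)\\
-\iint\Big(p\,\nabla\chi\cdot w+\rho(u\cdot\nabla\chi)(u\cdot w)\Big).
\end{multline*}
By \eqref{mult}, the first term on the right is at most $C\cE^{1/2}$. By \eqref{trace}, the second is at most $C\mathcal R$. The third is at most $C\kappa\cE$, because $|\nabla\chi||w|\le C\kappa$. Letting $\eb\to0$, we obtain
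$$
\iint\chi p\,b(\rho)\le C\big(\cE^{1/2}+\mathcal R+\kappa\cE\big).
$$
We have $\chi b(\rho)=1$ except in the layer $\Om_\kappa$, where \eqref{bd} applies, and on the set $\{\rho<2k\}$, where $p\le a(2k)^\gamma$. Together with \eqref{kin}, this gives
$$
\int_IE\,dt\le C\big(\cE^{1/2}+\mathcal R+\kappa\cE+\kappa^{-6\gamma}\big).
$$
We fix $\kappa$ so that $C\kappa\le1/32$, and apply Young's inequality to $\cE^{1/2}$ and to $\mathcal R=\cE^{1/2}(\cE^\nu\cD)^{1/2}$. This proves \eqref{mean}.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{Tdis}
Let \eqref{ass} hold and let $\nu$, $q$ be given by \eqref{exps}. Then every solution of \eqref{ns} on $(0,\infty)$ with $E(0):=\lim_{t\downarrow0}E(t)<\infty$ satisfies
\begin{equation}\label{dis}
E(t)+\int_t^{t+1}\|\nabla u\|^2_{L^2}\,ds\le C\big(E(0)^\nu-\alpha t\big)_+^{1/\nu}+C(1+F^q),\qquad t\ge0,
\end{equation}
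where $C,\alpha>0$ depend only on $\Om$, $a$, $\gamma$, $\mu$, $\lambda$ and $M$.
\end{theorem}

\begin{proof}
Let $e_n:=E(n)$ and $I=(n,n+1)$. By \eqref{grow},
$$
\cE\le2e_n+C(1+F^2),\qquad e_{n+1}\le2\int_IE\,dt+MF^2 .
$$
So \eqref{mean} and \eqref{en} give, respectively,
\begin{align}
e_{n+1}&\le\tfrac14e_n+C\cE^\nu\cD+C(1+F^2),\label{a1}\\
e_{n+1}&\le e_n-\mu\cD+CF\cE^{1/2}.\label{a2}
\end{align}
Put $R_0:=C_*(1+F^q)$, where the constant $C_*\ge1$ is large, and suppose that $e_n\ge R_0$. Since $q>2$, we may assume that $\cE\le3e_n$ and that the last term in \eqref{a1} is at most $e_n/8$. Then \eqref{a1} shows that either $e_{n+1}\le e_n/2$ or $\cD\ge c\,e_n^{1-\nu}$.

In the second case, we use $\frac1q+\frac12=1-\nu$, which gives
$$
F\cE^{1/2}\le\sqrt3\,C_*^{-1/q}e_n^{1-\nu}.
$$
Thus, for large $C_*$, the last term in \eqref{a2} is at most $\mu\cD/2$. In both cases, we get $e_{n+1}\le e_n-c\,e_n^{1-\nu}$ with a new constant $c>0$. By the concavity of $s\mapsto s^\nu$,
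$$
e_{n+1}^\nu\le e_n^\nu-\alpha,\qquad\alpha:=c\nu,\qquad\text{whenever } e_n\ge R_0 .
$$
If $e_n<R_0$, then $e_{n+1}\le3R_0$ by \eqref{grow}. By induction,
$$
e_n^\nu\le\max\big\{e_0^\nu-\alpha n,\ (3R_0)^\nu\big\}.
$$
Estimate \eqref{grow} extends this bound to non-integer times, and \eqref{en} then bounds the integral in \eqref{dis}. This completes the proof.
\end{proof}

\begin{corollary}\label{Cabs}
Let $R_*:=C(1+F^q)$, with $C$ as in \eqref{dis}. Then $E(t)\le R_*$ for all $t\ge E(0)^\nu/\alpha$. Moreover, every solution on $\R$ with bounded energy satisfies $E(t)\le R_*$ for all $t\in\R$.
\end{corollary}

Indeed, the first statement is contained in \eqref{dis}, and the second follows by moving the initial time to $-\infty$.

\section{Attractors and periodic solutions}\label{s4}

In this section, we draw the dynamical consequences of Theorem \ref{Tdis}. We work in the space
$$
\Phi:=L^1(\Om)\times H^{-1}(\Om).
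$$
For every solution, $\rho$ is continuous in time with values in $L^1$, and $\rho u$ is weakly continuous with values in $L^{2\gamma/(\gamma+1)}$, see \cite{NS}. The latter space is compactly embedded in $H^{-1}$, so $(\rho,\rho u)(t)$ is a continuous curve in $\Phi$.

In order to treat periodic solutions at the same time, we also allow the pressure
$$
p_\delta(\rho):=a\rho^\gamma+\delta\rho^\Gamma,\qquad \delta\ge0,
$$
where $\Gamma>\max\{\gamma,4\}$ is a fixed, sufficiently large exponent as in \cite{FNP}. The internal energy density is then $H_\delta(\rho):=\frac a{\gamma-1}\rho^\gamma+\frac\delta{\Gamma-1}\rho^\Gamma$.

Let $T$ be a smooth concave function with $T(s)=s$ for $s\le1$ and $T(s)=2$ for $s\ge3$, and let $T_k(s):=kT(s/k)$. A bar denotes the weak limit of a sequence in $L^1_{loc}$. We need the following known facts, see \cite{F01}, \cite[Section 4]{FNP} and \cite[Chapter 7]{NS}. They form the part of the Lions--Feireisl theory which does not use the convergence of initial data.

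\begin{proposition}\label{PLF}
Let $\gamma>3/2$ and $0\le\delta_n\to0$. Let $(\rho_n,u_n)$ be solutions with pressures $p_{\delta_n}$ on an interval $J$, whose energies and forces are uniformly bounded. Then, along a subsequence, the following hold on every compact subinterval of $J$.

1. $\rho_n\to\rho$ in $C_w(L^\gamma)$, $u_n\rightharpoonup u$ in $L^2(H^1_0)$, $\rho_nu_n\to\rho u$ in $C_w(L^{2\gamma/(\gamma+1)})$, and $\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u$ in $L^s_{t,x}$ for some $s>1$.

2. The functions $\rho_n^\eta\,p_{\delta_n}(\rho_n)$ are bounded in $L^1_{t,x}$ for some $\eta>0$.

3. The pair $(\rho,u)$ satisfies condition 1 of Definition \ref{def}.

4. For every $k\in\mathbb N$,
$$
\overline{T_k(\rho_n)\divv u_n}-\overline{T_k(\rho_n)}\divv u\ \ge\ \frac a{2\mu+\lambda}\,\overline{|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}},
$$
and the right-hand side is bounded in $L^1_{t,x}$ uniformly in $k$.
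\end{proposition}

As in \cite{KZ}, there is no instantaneous smoothing of the pressure, but its non-compact part is damped. For \eqref{ns}, the argument is due to Feireisl and Petzeltov\'a, see \cite{FP2,F02}. We include it to make clear that only $\gamma>3/2$ is needed once the energy is bounded.

\begin{proposition}\label{Pcomp}
Let $(\rho_n,u_n)$ be solutions of mass $M$ on $(-t_n,\infty)$, where $t_n\to\infty$, with pressures $p_{\delta_n}$, $\delta_n\to0$, and forces $f_n\to f$ weakly-$*$ in $L^\infty(\R\times\Om)$. Assume that their energies $E_n$ are uniformly bounded. Then a subsequence converges to a solution $(\rho,u)$ of \eqref{ns} on $\R$ with bounded energy, in the sense that
$$
(\rho_n,\rho_nu_n)(t)\to(\rho,\rho u)(t)\ \text{ in }\Phi\text{ for every }t,\qquad E_n\rightharpoonup E\ \text{ in }L^1_{loc}(\R).
$$
\end{proposition}

\begin{proof}
We apply Proposition \ref{PLF} and a diagonal argument. In this proof, constants may depend on the bound for $E_n$. Let
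$$
Y(t):=\int_\Om\big(\overline{\rho_n\log\rho_n}-\rho\log\rho\big)dx\ge0,\qquad Z(t):=\int_\Om\overline{|\rho_n-\rho|}\,dx .
$$
The function $L_k(s):=s\int_1^sT_k(r)r^{-2}dr$ satisfies $sL_k'-L_k=T_k$. It is the sum of a linear function and a function which is constant near infinity, so by approximation \eqref{ren} holds for $b=L_k$. We integrate this equation over $\R^3$, both for $\rho_n$ and for $\rho$, subtract, and let $n\to\infty$:
\begin{multline*}
\frac d{dt}\int_\Om\big(\overline{L_k(\rho_n)}-L_k(\rho)\big)dx+\int_\Om\Big(\overline{T_k(\rho_n)\divv u_n}-\overline{T_k(\rho_n)}\divv u\Big)dx\\
=\int_\Om\big(T_k(\rho)-\overline{T_k(\rho_n)}\big)\divv u\,dx .
\end{multline*}
As $k\to\infty$, the difference $T_k(\rho)-\overline{T_k(\rho_n)}$ tends to zero in $L^1$ and stays bounded in $L^{\gamma+1}$, locally in time. Hence it tends to zero in $L^2$, and the right-hand side disappears. The bound in $L^\infty(L^\gamma)$ allows us to remove the truncations on the left. By statement 4 of Proposition \ref{PLF} and Jensen's inequality, we obtain
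$$
Y'+cZ^{\gamma+1}\le0\quad\text{in }\mathcal D'(\R).
$$
For every $\kappa>0$, we have
$$
|r\log r-s\log s|\le\kappa(1+r^\gamma+s^\gamma)+C_\kappa|r-s|,
$$
and so $Y\le C\kappa+C_\kappa Z$. The function $Y$ is bounded and non-increasing, hence $Z^{\gamma+1}\in L^1(\R)$. Therefore $Z$, and with it $Y$, tends to zero along a sequence $t\to-\infty$. It follows that $Y\equiv0$ and $Z\equiv0$. That is, $\rho_n\to\rho$ strongly in $L^1$, locally in time.

By statement 2, $p_{\delta_n}(\rho_n)\to a\rho^\gamma$ in $L^1$, and the internal energies converge as well. By statement 1, $\sqrt{\rho_n}u_n\to\sqrt\rho u$ in $L^2$, since we have weak convergence and convergence of the norms. Hence $\rho_nu_n\to\rho u$ in $L^1$. We can now pass to the limit in the momentum equation, in $E_n$ and in the energy inequality.

Finally, \eqref{ren} shows that $T_k(\rho_n)$ and $T_k(\rho_n)^2$ converge in $C_w(L^2)$. Their limits are $T_k(\rho)$ and $T_k(\rho)^2$ for every $t$, because $\rho\in C(\R;L^1)$. Thus $T_k(\rho_n(t))\to T_k(\rho(t))$ in $L^2$, and so $\rho_n(t)\to\rho(t)$ in $L^1$. The convergence of $\rho_nu_n(t)$ in $H^{-1}$ follows from statement 1.
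\end{proof}

Let $\Sigma\subset L^\infty(\R\times\Om)$ be a non-empty, bounded, weakly-$*$ closed set of forces which is invariant under time shifts. For instance, $\Sigma$ may consist of one time-independent force, or be the hull of an arbitrary bounded force. Since uniqueness of solutions is not known, we follow \cite{F00} and define the attractor through complete trajectories.

\begin{definition}
Let $\mathcal K$ be the set of all solutions on $\R$ with mass $M$, bounded energy and force in $\Sigma$. We set
$$
\mathcal A:=\big\{(\rho,\rho u)(0):\ (\rho,u)\in\mathcal K\big\}.
$$
\end{definition}

\begin{theorem}\label{Tattr}
Let \eqref{ass} hold for all $f\in\Sigma$. Then $\mathcal A$ is a global attractor in the following sense.

1. It is a non-empty compact subset of $\Phi$.

2. It is invariant: $\mathcal A=\{(\rho,\rho u)(t):(\rho,u)\in\mathcal K\}$ for every $t\in\R$.

3. For every $E_0>0$,
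$$
\lim_{t\to\infty}\sup\,\dist_\Phi\big((\rho,\rho u)(t),\mathcal A\big)=0,
$$
where the supremum is taken over all solutions on $(0,\infty)$ with mass $M$, force in $\Sigma$ and $E(0)\le E_0$.
\end{theorem}

\begin{proof}
By Corollary \ref{Cabs}, the energy is bounded by $R_*$ on $\mathcal K$. So Proposition \ref{Pcomp} with $\delta_n=0$ shows that $\mathcal A$ is compact. Invariance follows from the invariance of $\Sigma$.

Now take any sequence of solutions as in statement 3, and any $t_n\to\infty$. By Theorem \ref{Tdis}, the shifted solutions $(\rho_n,u_n)(\cdot+t_n)$ have uniformly bounded energy on $(-t_n,\infty)$. By Proposition \ref{Pcomp}, a subsequence converges to an element of $\mathcal K$. Thus $(\rho_n,\rho_nu_n)(t_n)$ has a limit point in $\mathcal A$. This proves statement 3. Since global solutions exist, it also shows that $\mathcal A$ is not empty.
\end{proof}

We conclude the section with periodic forces. Here the force is switched off at high energies, so that Theorem \ref{Tdis} is needed only for exact solutions.

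\begin{theorem}\label{Tper}
Let \eqref{ass} hold and let $f$ be $\omega$-periodic in time. Then \eqref{ns} has an $\omega$-periodic solution of mass $M$.
\end{theorem}

\begin{proof}
Fix a number $R$ larger than $R_*$ and than $|\Om|H_1(M/|\Om|)$. Let $\Theta:[0,\infty)\to[0,1]$ be a continuous function which equals $1$ on $[0,R]$ and $0$ on $[2R,\infty)$. We write $\langle E\rangle$ for the mean value of the energy over a period.

By Proposition \ref{Papp} below, for every $\delta\in(0,1]$ there is an $\omega$-periodic solution with mass $M$, pressure $p_\delta$ and force $\Theta(\langle E_\delta\rangle)f$. Its energy $E_\delta$ is bounded uniformly in $\delta$. Letting $\delta\to0$ and using Proposition \ref{Pcomp}, we obtain an $\omega$-periodic solution of \eqref{ns} with force $\Theta(\langle E\rangle)f$. This force is bounded by $F$, so Corollary \ref{Cabs} gives $E\le R_*<R$. Hence $\Theta(\langle E\rangle)=1$, and the theorem is proved.
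\end{proof}

\section{Generalizations and concluding remarks}\label{s5}

We collect here some comments on the scope of the method.

\begin{remark}
The proof of Theorem \ref{Tdis} does not use the effective viscous flux. The stress enters only through the bounds $|\bS|\le C|\nabla u|$ and $\int_\Om\bS:\nabla u\,dx\ge\mu\|\nabla u\|_{L^2}^2$. The pressure and the internal energy density only have to be comparable with $\rho^\gamma$. Thus \eqref{dis} holds for the finite energy weak solutions of any model with these properties. For this theorem, a boundary of class $C^2$ is enough. For $\gamma>5/3$, the result of \cite{FP} allows Lipschitz domains, which Proposition \ref{Pbd} does not cover.
\end{remark}

\begin{remark}
The inequality $\nu<1/2$, which makes the dissipation stronger than the force, holds for all $\gamma>4/3$. In \S\ref{s2} and \S\ref{s3}, the assumption $\gamma>3/2$ is needed only to have $\beta>0$. In other words, it excludes very fast drops of very small mass, which the functional $W_h$ hardly sees. We do not know whether Theorem \ref{Tdis} remains true for $4/3<\gamma\le3/2$, a range which contains the value $7/5$ for air.
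\end{remark}

\begin{remark}
In contrast to the situation in \cite{KZ}, we have no information about the regularity or the dimension of $\mathcal A$. Another open question concerns flows driven through the boundary. Bounded absorbing sets are obtained for such flows in \cite{BFN} under a hard sphere pressure law, which keeps the density bounded. Our estimates do not control the work of a moving wall when $p=a\rho^\gamma$.
\end{remark}

\appendix

\section{An auxiliary periodic problem}\label{sA}

In this appendix, we construct the approximate solutions used in Theorem \ref{Tper}, whose notation we keep. We follow the approximation scheme of \cite{FNP}, see also \cite{FMPS} for the periodic setting.

\begin{proposition}\label{Papp}
For every $\delta\in(0,1]$, there is an $\omega$-periodic solution with mass $M$, pressure $p_\delta$ and force $\Theta(\langle E\rangle)f$. Its energy is bounded by a constant depending only on $R$, $M$, $F$ and $\omega$.
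\end{proposition}

\begin{proof}
\emph{Step 1. Galerkin approximations.} Let $X_N$ be the span of the first $N$ eigenfunctions of the vector Dirichlet Laplacian, and let $\Pi_N$ be the $L^2$-projector onto it. Let $\mathcal V$ be the space of continuous $\omega$-periodic functions with values in $X_N$. For $\eb>0$ and $v\in\mathcal V$, consider the problem
\begin{equation}\label{A1}
\Dt\rho+\divv(\rho v)=\eb\Delta\rho,\qquad\partial_{\bn}\rho\big|_{\partial\Om}=0 .
\end{equation}
Its period map in $C(\overline\Om)$ is compact and strongly positive, and it preserves the mass. By the Krein--Rutman theorem, \eqref{A1} has exactly one positive periodic solution $\rho$ of mass $M$. For $v$ in a bounded set, parabolic regularity and the Harnack inequality bound $\rho$ away from zero, and bound $\Dt\rho$ and $\nabla^2\rho$ in every $L^s_{t,x}$, $s<\infty$. By uniqueness, $\rho$ depends continuously on $v$.

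Let $\theta:=\Theta(\langle E\rangle)$, where $E$ is the energy of the pair $(\rho,v)$. We define $u=\mathcal Tv\in\mathcal V$ by the linear system of ordinary differential equations
\begin{multline}\label{A2}
\Pi_N\Big(\Dt(\rho u)+\sum_j\partial_j(\rho v_ju)+\eb(\nabla\rho\cdot\nabla)u-\divv\bS(u)\Big)\\
=\Pi_N\big(\theta\rho f-\nabla p_\delta(\rho)\big).
\end{multline}
By \eqref{A1}, the scalar product of the left-hand side with $u$ equals
$$
\frac12\frac d{dt}\int_\Om\rho|u|^2dx+\int_\Om\bS(u):\nabla u\,dx .
$$
So the homogeneous system is exponentially stable, and \eqref{A2} has a unique periodic solution. The map $\mathcal T:\mathcal V\to\mathcal V$ is continuous and compact.

Suppose that $v=\tau\mathcal Tv$ with $\tau\in(0,1]$. Multiplying \eqref{A2} by $v$, we get
\begin{multline}\label{A3}
\frac d{dt}\int_\Om\Big(\frac{\rho|v|^2}{2\tau}+H_\delta(\rho)\Big)dx+\frac1\tau\int_\Om\bS(v):\nabla v\,dx+\eb\int_\Om H_\delta''(\rho)|\nabla\rho|^2dx\\
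=\theta\int_\Om\rho f\cdot v\,dx .
\end{multline}
We integrate this over a period. If $\theta=0$, then $v=0$ and $\rho$ is constant, so that $\langle E\rangle<R$ and $\theta=1$, a contradiction. Hence $\theta>0$ and $\langle E\rangle\le2R$.

All norms on $X_N$ are equivalent, so the same integration gives the bound $\|v\|_{L^2(0,\omega;L^\infty)}\le C_N\tau$. Thus the quantity differentiated in \eqref{A3} has bounded mean value and bounded increments from above. It is therefore bounded, uniformly in $t$ and $\tau$. Non-zero elements of $X_N$ are real analytic and vanish only on null sets. By weak compactness, it follows that $\int_\Om\rho|v|^2dx\ge c_N\|v\|^2_{L^2}$ for all $v\in X_N$ and all densities of mass $M$ in a given bounded subset of $L^\gamma$. So $v$ is bounded in $\mathcal V$, and Schaefer's theorem provides a fixed point $u=\mathcal Tu$.

For this fixed point, \eqref{A3} with $\tau=1$ gives $E'\le F\sqrt{2ME}$. Together with $\langle E\rangle\le2R$, this bounds $\sup E$ in terms of $R$, $M$, $F$ and $\omega$. Both dissipation terms in \eqref{A3} are then bounded in $L^1(0,\omega)$, uniformly in $N$, $\eb$ and $\delta$.

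\emph{Step 2. The limits $N\to\infty$ and $\eb\to0$.} We now have the energy bounds on which \cite[Sections 2 and 3]{FNP} are based, see also \cite[Chapter 7]{NS} for non-zero forces. We quote the conclusions obtained there from these bounds, and replace the two arguments which compare solutions at the initial time. Below, $\iint$ is the integral over $(0,\omega)\times\Om$.

As $N\to\infty$, a subsequence satisfies $\rho_N\to\rho$ in $L^\Gamma_{t,x}$ and $u_N\rightharpoonup u$ in $L^2(H^1_0)$. The momentum and the convective term converge as in statement 1 of Proposition \ref{PLF}. The limit solves \eqref{A1} with $v=u$ almost everywhere. By periodicity, both the approximations and the limit satisfy
$$
\eb\iint|\nabla\rho|^2=-\frac12\iint\rho^2\divv u .
$$
Hence $\nabla\rho_N\to\nabla\rho$ in $L^2_{t,x}$, and the limit $(\rho_\eb,u_\eb)$ solves \eqref{A2} with $v=u$ and without $\Pi_N$.

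As $\eb\to0$, the densities $\rho_\eb$ are bounded in $L^{\Gamma+1}_{t,x}$ and the terms containing $\eb$ tend to zero in distributions. The convergences in statement 1 of Proposition \ref{PLF} hold again, and the weak limit $(\rho,u)$ satisfies condition 1 of Definition \ref{def}. Moreover, the effective flux identity holds: for $\phi\in C_0^\infty(\Om)$,
\begin{multline}\label{A4}
\lim_{\eb\to0}\iint\phi\,\big(p_\delta(\rho_\eb)-p_\delta(\rho)\big)(\rho_\eb-\rho)\\
=(2\mu+\lambda)\iint\phi\,\big(\overline{\rho_\eb\divv u_\eb}-\rho\divv u\big).
\end{multline}
In particular, $\overline{\rho_\eb\divv u_\eb}\ge\rho\divv u$. On the other hand, integrating the equations for $\rho_\eb\log\rho_\eb$ and $\rho\log\rho$ over a period, we find
$$
\iint\rho_\eb\divv u_\eb\le0=\iint\rho\divv u .
$$
So both sides of \eqref{A4} vanish. Since $(p_\delta(r)-p_\delta(s))(r-s)\ge\delta|r-s|^{\Gamma+1}$, we conclude that $\rho_\eb\to\rho$ in $L^\Gamma_{t,x}$.

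In both limits, the energies converge weakly in $L^1(0,\omega)$. Hence the energy inequality, the bound for $\sup E$ and the relation $\theta=\Theta(\langle E\rangle)$ are preserved. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFN} J. B\v{r}ezina, E. Feireisl and A. Novotn\'y, \emph{Globally bounded trajectories for the barotropic Navier--Stokes system with general boundary conditions}, Comm. Partial Differential Equations 45 (2020).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004), 987--1014.

\bibitem{F00} E. Feireisl, \emph{Global attractors for the Navier--Stokes equations of three-dimensional compressible flow}, C. R. Acad. Sci. Paris S\'er. I 331 (2000), 35--39.

\bibitem{F01} E. Feireisl, \emph{On compactness of solutions to the compressible isentropic Navier--Stokes equations when the density is not square integrable}, Comment. Math. Univ. Carolin. 42 (2001), 83--98.

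\bibitem{F02} E. Feireisl, \emph{The dynamical systems approach to the equations of a linearly viscous compressible barotropic fluid}, Proceedings of the ICM (Beijing, 2002), Vol. III; arXiv:math/0304452.

\bibitem{FMPS} E. Feireisl, \v{S}. Matu\v{s}\r{u}-Ne\v{c}asov\'a, H. Petzeltov\'a and I. Stra\v{s}kraba, \emph{On the motion of a viscous compressible fluid driven by a time-periodic external force}, Arch. Ration. Mech. Anal. 149 (1999), 69--96.

\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, \emph{On the existence of globally defined weak solutions to the Navier--Stokes equations}, J. Math. Fluid Mech. 3 (2001), 358--392.

\bibitem{FP} E. Feireisl and H. Petzeltov\'a, \emph{Bounded absorbing sets for the Navier--Stokes equations of compressible fluid}, Comm. Partial Differential Equations 26 (2001), 1133--1144.

\bibitem{FP2} E. Feireisl and H. Petzeltov\'a, \emph{Asymptotic compactness of global trajectories generated by the Navier--Stokes equations of a compressible fluid}, J. Differential Equations 173 (2001), 390--409.

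\bibitem{FSW} J. Frehse, M. Steinhauer and W. Weigant, \emph{The Dirichlet problem for steady viscous compressible flow in three dimensions}, J. Math. Pures Appl. 97 (2012), 85--97.

\bibitem{HPZ} G. Hong, H. Peng and C. Zhu, \emph{Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$}, arXiv:2611.25843.

\bibitem{KZ} V. Kalantarov and S. Zelik, \emph{Asymptotic regularity and attractors for slightly compressible Brinkman--Forchheimer equations}, arXiv preprint, June 2020.

\bibitem{KPX} L. Kang, Y. Peng and C. Xiong, \emph{Nonlinearly exponential stability for Lions--Feireisl's weak solutions to the barotropic compressible Navier--Stokes equations with large potential external forces}, arXiv:2506.23807.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

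\bibitem{NS} A. Novotn\'y and I. Stra\v{s}kraba, \emph{Introduction to the Mathematical Theory of Compressible Flow}, Oxford University Press, 2004.

\bibitem{PW} P. I. Plotnikov and W. Weigant, \emph{Steady 3D viscous compressible flows with adiabatic exponent $\gamma\in(1,\infty)$}, J. Math. Pures Appl. 104 (2015), 58--82.

\bibitem{Serre} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{SX} X. Song and C. Xiong, \emph{Uniform exponential stability for finite energy weak solutions to the barotropic compressible Navier--Stokes equations with large potential external forces}, arXiv:2610.35320.

\bibitem{WW} X. Wang and W. Wang, \emph{On global behavior of weak solutions to the Navier--Stokes equations of compressible fluid for $\gamma=5/3$}, Bound. Value Probl. (2015).

\end{thebibliography}

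\end{document}
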